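# The optimal lower bound for delta invariants of Fano threefold hypersurfaces of index 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every well formed quasismooth Fano 3-fold hypersurface $X_d\subset\mathbb P(a_0,\dots,a_4)$ of index 1, terminal or not, has delta invariant at least $12/7$. Equality holds exactly for the quintics $w^2x+g_5(x,y,z,t)=0$ in $\mathbb P(1,1,1,1,2)$. Unless $d=2\max a_i+1$, the bound improves to $2$, which is also optimal.

All varieties are defined over $\mathbb C$.

## 1. Introduction

### 1.1. K-stability and delta invariants

A klt Fano variety $X$ is K-stable if and only if $\delta(X)>1$ (see [BJ20, LXZ22]). In this paper
$$X=X_d=(F=0)\subset\mathbb P(a_0,\dots,a_4),\qquad a_0\le\dots\le a_4,\qquad d=a_0+\dots+a_4-1,$$
is a well formed quasismooth hypersurface. **We do not assume that $X$ is terminal.** The terminal ones form 95 families. Following work of Cheltsov [Che09], Stibitz–Zhuang [SZ19], Kim–Okada–Won [KOW23] and Sano–Tasin [ST24], their K-stability was established by Campo and Okada.

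**Theorem 1.1** ([CO24]). *If $X$ is terminal, then $\delta(X)>1$.*

The explicit local bounds in [CO24] are as small as $40/39$. At points that are not maximal centers, that proof gives no explicit gap above 1. Better bounds are known for special weights.

**Theorem 1.2** ([ST24]). *If a weight $a_i>1$ divides $d$, then $\delta(X)\ge4a_i/d$.*

Campo, Fujita, Sano and Tasin [CFST26] proved $\delta(X)\ge4/3$ in $\mathbb P(1,1,1,1,a)$, and $\delta(X)\ge 4a/(3a+1)$ in $\mathbb P(1,1,1,a,b)$, where $2\le a\le b$. They also computed the local delta invariant at a generalized Eckardt vertex in $\mathbb P(1^{n+1},a)$, which is $12/7$ for $X_5$. They record the K-stability of non-terminal $X$ as an open problem. Morita [Mor26] completed the extension of Theorem 1.1 to terminal weighted complete intersections of index 1.

We determine the best possible constant in Theorem 1.1 and remove the terminal hypothesis.

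**Theorem 1.3** (Main Theorem). *We have $\delta(X)\ge 12/7$. Equality holds if and only if, in suitable coordinates,*
$$X=(w^2x+g_5(x,y,z,t)=0)\subset\mathbb P(1,1,1,1,2).$$

If $d=2a_4+1$, we can write $F=w^2x+wf(y,z,t)+g(x,y,z,t)$ with $\deg w=a_4$ and $\deg x=1$. In the terminology of [CO24], the coordinate point $P_w$ is *degenerate* if $f=0$.

**Theorem 1.4.**

1. *If $d\ne2a_4+1$, then $\delta(X)\ge2$. Equality holds for every smooth quartic with a hyperplane section that is a cone.*
2. *If $d=2a_4+1$ and $P_w$ is degenerate, then $\delta(X)=2(d+1)/(d+2)$.*
3. *If $d=2a_4+1$, then $\delta(X)\ge2(d+1)/(d+2)$, except possibly when $X$ belongs to family №5, 13 or 25, $P_w$ is nondegenerate and $t^2w\notin F$, where $\deg t=a_3$. In these cases $\delta(X)\ge112/65$.*

Exactly seven of the 95 families have $d=2a_4+1$. Each contains a degenerate member $w^2x+x^d+g=0$, as in the table. Hence these seven are precisely the terminal families having a member with $\delta<2$.

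| № | Family | $g$ | $\delta$ of degenerate members |
|---|---|---|---|
| 2 | $X_5\subset\mathbb P(1,1,1,1,2)$ | $y^5+z^5+t^5$ | $12/7$ |
| 5 | $X_7\subset\mathbb P(1,1,1,2,3)$ | $y^7+z^7+zt^3$ | $16/9$ |
| 8 | $X_9\subset\mathbb P(1,1,1,3,4)$ | $y^9+z^9+t^3$ | $20/11$ |
| 13 | $X_{11}\subset\mathbb P(1,1,2,3,5)$ | $y^{11}+yz^5+zt^3$ | $24/13$ |
| 24 | $X_{15}\subset\mathbb P(1,1,2,5,7)$ | $y^{15}+yz^7+t^3$ | $32/17$ |
| 25 | $X_{15}\subset\mathbb P(1,1,3,4,7)$ | $y^{15}+z^5+zt^3$ | $32/17$ |
| 46 | $X_{21}\subset\mathbb P(1,1,3,7,10)$ | $y^{21}+z^7+t^3$ | $44/23$ |

We have not decided whether the exceptions in Theorem 1.4(3) are necessary. They do not affect Theorem 1.3, since $112/65>12/7$.

### 1.2. Movable linear systems and the Abban–Zhuang method

The proof does not use birational rigidity or Theorem 1.1. Its main tool is Proposition 3.2, which bounds the expected vanishing order of a valuation in terms of its volume, its Seshadri constant and its pseudoeffective threshold.

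As in the method of Abban and Zhuang [AZ22, AZ23], we restrict to a general surface. Before restricting, we separate fixed and movable parts on the 3-fold, as in [SZ19]. This avoids the loss caused by restricting a very singular divisor to the surface. Along certain quasi-lines we also use barycenters of Okounkov bodies, in the spirit of [CFST26].

Section 2 fixes notation and recalls facts on valuations. Section 3 proves the local estimates. Section 4 applies them to every point of $X$.

## 2. Preliminaries

We write $M\in F$ if the monomial $M$ occurs in $F$. Put $R=\mathbb C[x_0,\dots,x_4]/(F)$ and $H=\mathcal O_X(1)=-K_X$.

### 2.1. Basics on weighted hypersurfaces

If $a_4>d/2$, quasismoothness gives $x_4x_j\in F$ for some $j\neq4$. The other three weights then add up to 1, which is impossible. If $a_4=d/2$, then $\delta(X)\ge2$ by Theorem 1.2. **From now on we assume $a_4<d/2$.**

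**Lemma 2.1.**

1. *$R$ is factorial. Each coordinate $x$ is prime in $R$, and $(x=0)_X$ is quasismooth outside a finite set.*
2. *The greatest common divisor of any three weights divides $d$.*
3. *For each coordinate $y$ there are a coordinate $x_j$ and $e\ge2$ with $y^ex_j\in F$.*

*Proof.* Factoriality is Grothendieck's theorem for isolated hypersurface singularities of dimension 4. Since $F$ has no linear term, $x$ is irreducible in $R$. On the singular locus of the cone over $(x=0)_X$, the function $\partial F/\partial x$ vanishes only at the origin. So that locus has dimension at most 1.

If (2) failed, $X$ would contain a coordinate plane, contradicting (1). Part (3) follows from quasismoothness at $P_y$ and $a_4<d/2$. ∎

Fix $P\in X$. Let $I$ be the set of coordinates not vanishing at $P$, and let $J$ be the set of coordinates $x_j$ with $\partial F/\partial x_j(P)\ne0$. By Euler's formula $|I\cap J|\ne1$. So we can choose $w\in I$ and $x\in J\setminus\{w\}$, of degrees $a$ and $a_x$. Call the other coordinates $y_1,y_2,y_3$, of degrees $l_1\le l_2\le l_3$. Then
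$$d=a+a_x+L-1,\qquad\text{where } L=l_1+l_2+l_3.$$

The variety $U=(F=0,\ w=1)\subset\mathbb A^4$ is smooth, and $U\to X$ is étale in codimension 1. Fix a preimage of $P$, still denoted by $P$. The $y_i-y_i(P)$ are local coordinates there. *Multiplicities and other local invariants are always computed on $U$.* Put
$$V=rH^3=\frac{rd}{a\,a_x\,l_1l_2l_3},$$
where $r$ is the greatest common divisor of the weights in $I$. Degrees of curves are taken on the orbifold $X$.

We use the weighted Bézout inequality: an isolated common zero of $n$ polynomials on $\mathbb A^n$ has multiplicity at most the product of their weighted degrees divided by the product of the weights.

### 2.2. Delta invariants

Let $v$ be a divisorial valuation with log discrepancy $A(v)$. Put
$$S(v)=\lim_{n\to\infty}\ \max_{\{s_j\}\text{ basis of }R_n}\frac{\sum v(s_j)}{n\dim R_n},\qquad T(v)=\sup_G\frac{v(G)}{\deg G},$$
where $G$ runs over the homogeneous prime elements of $R$. The maximum is attained by any basis compatible with $v$. Any two filtrations of a vector space have a common compatible basis.

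Define
$$\theta_P=\sup\{4S(v)/A(v) : v\text{ divisorial with center }P\}.$$
Then
$$\delta(X)=\inf_v A(v)/S(v)=4\big/\sup_P\theta_P.\tag{2.1}$$
Indeed, let $E$ be any prime divisor over $X$. The weighted blow-up with weights $(k,1,1)$ at a general point of $E$ gives $v_k\ge k\operatorname{ord}_E$ with $A(v_k)=kA(E)+2$. So valuations centered at closed points suffice.

Let $Z$ be a prime divisor of degree $E$. The exact sequences $0\to R_{n-E}\to R_n\to R_{Z,n}\to0$ give
$$4S(v)=v(Z)/E+3S_Z,\tag{2.2}$$
where $S_Z$ is the corresponding mean for the quotient filtration on $R_Z$.

The functions on $U$ of weighted degree at most $n$ form the space $O_n=\bigoplus_{0\le j<a}R_{n-j}$. Replacing $R_n$ by $O_n$ does not decrease $S(v)$, and does not change it if $v$ is $\boldsymbol\mu_a$-invariant.

Finally, consider the monomials of degree $n$ in $N$ weighted variables that are not divisible by a fixed monomial $\prod x_i^{M_i}$ of degree $d$. The mean exponent of $x_i$ among them is asymptotic to
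$$\frac{n}{N-1}\Big(\frac1{\deg x_i}-\frac{M_i}d\Big).\tag{2.3}$$

### 2.3. Valuations on smooth germs

Let $v$ be a valuation of finite log discrepancy centered at the closed point of a smooth germ of dimension $n$. For a system of parameters $g_1,\dots,g_n$, comparison of multiplicities of ideals gives
$$(g_1\cdots g_n)_P\ge v(g_1)\cdots v(g_n)\operatorname{vol}(v).\tag{2.4}$$
Given local coordinates $y_i$, put $A^0(v)=A(v)-\sum v(y_i)\ge0$.

**Lemma 2.2.** *Suppose that $g$ has initial monomial $\prod y_i^{\beta_i}$ for an order defined by a sequence of nonnegative weights. Then*
$$v(g)\le\sum\beta_iv(y_i)+\beta A^0(v),\qquad \beta=\max\beta_i .$$

*Proof.* The divisor $\beta^{-1}(g=0)+\sum(1-\beta_i/\beta)(y_i=0)$ degenerates to $\sum(y_i=0)$. It is therefore log canonical by semicontinuity [DK01]. ∎

For a valuation $u$ on a smooth surface germ, put $\alpha_2=u(\mathfrak m)$ and $\alpha_3=\sup u(g)/\operatorname{mult}g$. By [FJ04, Chapter 3],
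$$\alpha_2+\alpha_3\le A(u),\qquad \operatorname{vol}(u)=1/(\alpha_2\alpha_3).$$

**Lemma 2.3.** *Let $v$ be divisorial with center $P\in U$, and let $Z=(\ell=0)$ be a smooth surface germ at $P$. There is a valuation $u$ on $Z$, centered at $P$, such that $u(g|_Z)\ge v(g)$ for all $g$, and*
$$A(u)\le A(v)-v(\ell),\qquad 1/\operatorname{vol}(v)\le v(\ell)\,\alpha_2\alpha_3.$$

*Proof.* Put $\mathfrak a_k=\{v\ge k\}$. Inversion of adjunction gives $k\operatorname{lct}(\mathfrak a_k|_Z)\le A(v)-v(\ell)$. By [JM12, Theorem A], some valuation $u$ computes the log canonical threshold of the graded sequence $\mathfrak a_\bullet|_Z$. Normalizing by $u(\mathfrak a_\bullet|_Z)=1$ gives the first two assertions.

The colength of $\mathfrak a_k|_Z$ is the difference of the colengths of $\mathfrak a_k$ and $\mathfrak a_{k-v(\ell)}$. Summing these differences gives $v(\ell)\operatorname{vol}(v)\ge\operatorname{vol}(u)$. ∎

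If the tangent plane of $Z$ is very general in a pencil of planes, then $v(g)\le\alpha_3\operatorname{mult}g$ for all $g$. To see this, restrict to $Z$ a sequence of functions approaching $\sup v(g)/\operatorname{mult}g$.

In particular, put $\alpha_1=v(\mathfrak m)$ and take a very general plane. We obtain numbers $\alpha_1\le\alpha_2\le\alpha_3$ with
$$\alpha_1+\alpha_2+\alpha_3\le A(v),\qquad 1/\operatorname{vol}(v)\le\alpha_1\alpha_2\alpha_3,\qquad v(g)\le\alpha_3\operatorname{mult}g.\tag{2.5}$$

## 3. Local estimates for weighted hypersurfaces

From now on $v$ is divisorial with center $P$, and we write $A=A(v)$ and $S=S(v)$.

### 3.1. Restriction to a general surface

Let $\mathfrak M$ be the countable set of movable parts of the linear systems $\{v\ge k\}\subset R_n$.

**Lemma 3.1.** *Let $Z$ be a prime divisor of degree $E$, and let $Q>0$. Suppose that for each $M\in\mathfrak M$ the moving self-intersection number of $M|_Z$ is at most*
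$$\big((\deg M)^2-v(M)^2/Q\big)\,E\,H^3.$$
*Then $4S\le v(Z)/E+T+Q/T$ for every $T\ge T(v)$.*

*Proof.* The function $T+Q/T$ is smallest at $T=\sqrt Q$, so by continuity we may assume $T^2>Q$.

Let $f(t)$ be the volume of the restriction to $Z$ of the graded linear series $\{v\ge tn\}\subset R_n$, divided by $EH^3$. Then $S_Z=\int_0^Tf(t)\,dt$. By Fujita approximation for graded linear series [LM09, KK12], that volume is at most the supremum of the moving self-intersection numbers divided by $n^2$.

Suppose that the movable part $M$ of $\{v\ge tn\}$ has degree $sn$. The fixed part has value at most $(1-s)nT$, so $v(M)\ge(t-(1-s)T)n$. Hence
$$f(t)\le\max_{0\le s\le1}\Big(s^2-\frac{(t-(1-s)T)_+^2}{Q}\Big)=\begin{cases}1-t^2/Q,&0\le t\le Q/T,\\[2pt] \dfrac{(T-t)^2}{T^2-Q},&Q/T\le t\le T.\end{cases}$$
Integration gives $3S_Z\le T+Q/T$. Now apply (2.2). ∎

**Proposition 3.2.** *Suppose that some linear system of degree $E$ with finite base locus has value at least $E\varepsilon>0$. Then*
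$$4S\le\varepsilon+T+\frac QT\qquad\text{for all }\ T\ge T(v)\ \text{ and }\ Q\ge\frac V{\varepsilon\operatorname{vol}(v)}.$$

*Proof.* Multiply a power of the system by a very ample system. By continuity in $\varepsilon$, we may then assume that a very general member $Z$ is integral and that $v(Z)=\varepsilon\deg Z$.

The surface $Z$ contains no base curve of any $M\in\mathfrak M$. So two general members of $M$ meet $Z$ in finitely many points. By (2.4), the point $P$ contributes at least $v(M)^2v(Z)\operatorname{vol}(v)/r$ to their intersection number. Thus Lemma 3.1 applies. ∎

### 3.2. Isolating degrees and tangent sections

**Definition 3.3.** For $k\ge1$, we say that $P$ is *$k$-isolated* if $\operatorname{mult}_PC\le kr\deg C$ for every curve $C\subset X$. We then put $K=Vk$.

If a homogeneous $f$ with $f(P)=0$ does not vanish on $C$, then $C$ satisfies this inequality with $k=\deg f/\operatorname{mult}f$.

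Each local coordinate $y_i-y_i(P)$ is, up to a unit, either $y_i$ or a binomial in $y_i,w$ of degree $\operatorname{lcm}(a,l_i)\le al_i/r$. So we may always take
$$k=al_3/r,\qquad K=d/(a_xl_1l_2).\tag{3.1}$$

Being $k$-isolated means that $kH-\mathcal E$ is nef on the orbifold blow-up of $P$, where $\mathcal E$ is the exceptional divisor. It follows that distinct primes $G,G'$ satisfy
$$\operatorname{mult}G\cdot\operatorname{mult}G'\le K\deg G\deg G'.\tag{3.2}$$
Moreover $k'H-\mathcal E$ is ample for $k'>k$. So Proposition 3.2 and (2.5) give
$$4S\le\frac{\alpha_1}k+T+\frac{K\alpha_2\alpha_3}T\qquad\text{for all }T\ge T(v).\tag{3.3}$$

Suppose that $x(P)=0$. Let $\varphi$ be $F|_{w=1,x=0}$, written in the local coordinates at $P$. Near $P$ the function $x$ is a unit times $\varphi$. Let $\mu$ be the order of $\varphi$ for the weights $(l_1,l_2,l_3)$.

**Lemma 3.4.** *If $x(P)=0$, then $v(x)\le(d/L)A$, and every prime $G\ne x$ satisfies*
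$$\frac{\operatorname{mult}G}{\deg G}\le\min\Big\{\frac d{l_1l_2\operatorname{mult}\varphi},\ \frac d{l_1\mu}\Big\}.$$

*Proof.* Let $Y$ be the closure of $(\varphi=0)$ in $\mathbb P=\mathbb P(1,l_1,l_2,l_3)$, and let $H_\infty$ be the divisor at infinity. For $c<L/d<1$, the divisor $-(K_{\mathbb P}+H_\infty+cY)$ is ample. By the connectedness theorem [Kol92, 17.4], the non-klt locus is connected. It contains $H_\infty$, and its affine part is finite by Lemma 2.1(1). So the affine part is empty, which proves the first assertion.

For the second, apply Bézout in $\mathbb A^3$ to $\varphi$, $G|_{x=0}$ and a third polynomial. For the first bound take a general linear form. For the second take a general weighted homogeneous form of divisible degree, and note that $G|_{x=0}$ has weighted order at least $l_1\operatorname{mult}G$. ∎

**Proposition 3.5.** *Each of the following conditions implies $\theta_P\le2$.*

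1. *$P$ is $k$-isolated with $K\le4$, and every prime $G$ satisfies $\operatorname{mult}G\le2\deg G$ or $\operatorname{lct}_P(G)\deg G\ge1$.*
2. *$P$ is $k$-isolated, and $K\deg f\le2$ for some homogeneous $f$ of multiplicity 1 at $P$.*
3. *$d\le2a_xl_2$.*
4. *$x(P)=0$, $a_x=1$, $\operatorname{mult}\varphi\ge2$, $l_3\ge2$, $2a<L$, and*
$$\frac aL+\frac L{4l_1l_2}\le1.\tag{3.4}$$

*Proof.* (1) We have $T(v)\le\max\{2\alpha_3,A\}$. With $T=2\alpha_3$, (3.3) gives $4S\le\alpha_1+2\alpha_3+2\alpha_2$. With $T=A$, it gives $4S\le\alpha_1+A+(A-\alpha_1)^2/A$. Both bounds are at most $2A$.

(2) Apply (3.2) to the prime factor of $f$ through $P$, and use (1).

(3) We have $K\le2$ in (3.1). If a prime $G$ vanishes on the germ $y_1=y_1(P)$, it divides $y_1$ or the corresponding binomial, so it has multiplicity 1. Otherwise apply Bézout in $\mathbb A^4$ to $F$, $G$, $y_1-y_1(P)$ and a general linear combination of the other two local coordinates. This gives $\operatorname{mult}G\le d\deg G/(a_xl_2)$. So (1) applies.

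(4) Put $T_0=d/L<3/2$ and use (3.1). Condition (3.4) says $K\le4T_0(2-T_0)$, so $K\le4$. Lemma 3.4 gives $T(v)\le\max\{2\alpha_3,T_0A\}$. The choice $T=2\alpha_3$ was treated in (1). Since $k\ge2$, the choice $T=T_0A$ gives
$$4S\le\tfrac12\alpha_1+T_0A+(2-T_0)(A-\alpha_1)\le2A.\qquad∎$$

Note that (3.4) holds whenever $2a<L\le2l_1l_2$.

### 3.3. Flags along a quasi-line

**Proposition 3.6.** *Let $z_1,z_2$ be coordinates of degrees $n_1,n_2$ such that $P\in\Gamma=(x=z_1=z_2=0)\subset X$. Let $\zeta$ be homogeneous of degree $\lambda$, such that $z_1,z_2,\zeta$ are local coordinates at $P$ and $V=d/(a_xn_1n_2\lambda)$. Then*
$$\theta_P\le\max\Big\{2,\ \frac1\lambda\Big(\frac{d-1}{a_x}+\frac1d\Big)\Big\}.$$
*In particular, $\theta_P\le2$ if $d\le2a_x\lambda$.*

*Proof.* Order the monomials by total degree in $z_1,z_2$, then by degree in $\zeta$, then by degree in $z_1$. Let $\Delta$ be the resulting Okounkov body of $R$, with barycenter $(b_1,b_2,b_3)$. Its volume is $V/6$, because invariant exponents form a lattice of index $r$.

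Apply Lemma 2.2 to the product of a basis compatible with both $v$ and this order. By equidistribution [LM09, KK12], we get $\theta_P\le4\max b_i$.

The initial form of $F$ along $\Gamma$ is linear in $x,z_1,z_2$. Its coefficients have no common factor by quasismoothness, so it is irreducible. It therefore defines the graded ring of $\operatorname{ord}_\Gamma$, and (2.3) gives
$$4(b_1+b_2)=\frac1{a_x}+\frac1{n_1}+\frac1{n_2}-\frac1d.$$
Filtering by powers of $z_i$ shows $4b_i\ge1/n_i$ for $i=1,2$. Hence $4b_1,4b_2<2$, and
$$4(n_1b_1+n_2b_2)\ge2+\frac1{a_x}-\frac1d.$$

Rescale the axes by $n_1,n_2,\lambda$. Then $\Delta$ contains the unit simplex and has $N=d/a_x$ times its volume. Measure height by the sum of the coordinates. By Brunn–Minkowski, the part of $\Delta$ outside the simplex has mean height at most that of a cone with the same base and volume, namely $1+(N-1)/4$. Therefore $4(n_1b_1+n_2b_2+\lambda b_3)\le N+2$. This gives the bound on $b_3$. ∎

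### 3.4. Degeneration to a cone

**Proposition 3.7.** *Let $P=P_w$ and $a_x=1$. Suppose that, for some positive weights, the initial form $\varphi_0$ of $\varphi$ is homogeneous of degree $d$ for $(l_1,l_2,l_3)$. Then*
$$\theta_P\le\sup_{v'}\frac{(1-1/d)\,v'(\varphi_0)+\sum v'(y_i)/l_i+A^0(v')}{A(v')},$$
*where $v'$ runs over the divisorial valuations centered at the origin. If $\varphi=\varphi_0$, then also $\theta_P\ge(d+2)/L$.*

*Proof.* The initial forms of $O_n$ span a space containing $W_n=\sum_k\varphi_0^k\,\mathbb C[y]_{\le n-k}$. Both spaces have the Hilbert function of a hypersurface of degree $d$ in $\mathbb P(1,1,l_1,l_2,l_3)$, so they coincide.

We need a lower bound for the log canonical threshold of the product of any basis of $O_n$. When testing against a given valuation, we may take the basis compatible with it and with one weight filtration. By semicontinuity we may then pass to initial forms. Doing this twice reduces us to bases of $W_n$ that are homogeneous for $(l_1,l_2,l_3)$.

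The part of $W_n$ of degree $j$ is $\varphi_0^k\,\mathbb C[y]_{j-kd}$, where $k=\max\{0,\lceil(j-n)/(d-1)\rceil\}$. Put $j=sn$ with $0\le s\le d$. Then $(j-kd)/n$ tends to $h(s)=\min\{s,(d-s)/(d-1)\}$, and the dimensions have density proportional to $h^2$. So the mean of $k/n$ tends to $(1-1/d)/4$, and the mean of $h$ is $3/4$.

In each $\mathbb C[y]_{j-kd}$ choose a basis compatible with $v'$ and a monomial order. The mean initial exponent of $y_i$ is asymptotic to $n/(4l_i)$. Lemma 2.2 now gives the upper bound.

If $\varphi=\varphi_0$, the same computation shows that the monomial valuation with weights $(l_1,l_2,l_3)$ has $4S=d+2$. Its log discrepancy is $L$. ∎

## 4. Local delta at all points

In this section we prove the following statement.

**Theorem 4.1.**

1. *If $d\ne2a_4+1$, then $\theta_P\le2$ for all $P$.*
2. *If $d=2a_4+1$ and $P\ne P_{x_4}$, then $\theta_P\le2+1/(da_4)$.*
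3. *Let $d=2a_4+1$ and $P=P_{x_4}$. If $P$ is degenerate, then $\theta_P=2+2/(d+1)$. If $P$ is nondegenerate, then $\theta_P<7/3$. Moreover $\theta_P\le65/28$ in the exceptional cases of Theorem 1.4(3), and $\theta_P\le2+2/(d+1)$ in all other cases.*

Theorems 1.3 and 1.4 follow by (2.1). The equality for quartics follows from the lower bound in Proposition 3.7.

Choose coordinates so that $|I|$ is minimal. Then no weight in $I$ lies in the semigroup generated by the other weights in $I$.

### 4.1. Points other than coordinate points

Suppose $|I|\ge2$. We show that $\theta_P\le2$. Let $a<b$ be the two smallest weights in $I$, and take $w\in I$ of degree $a$. Then $a\ge2r$ and $\lambda:=\operatorname{lcm}(a,b)\ge2b$. Let $\zeta$ be the binomial of degree $\lambda$ in these two coordinates that vanishes at $P$.

**Case (i): $I\cap J\ne\emptyset$.** Take $x\in I\cap J$.

If $y_1$ or $y_2$ lies in $I$, its weight and $a_x$ are distinct and at least 3. So $(a_x-2)(l_2-2)\ge2$. Hence
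$$d/2<d-l_3\le2a_x+2l_2-2\le a_xl_2,$$
and Proposition 3.5(3) applies.

Otherwise $y_1(P)=y_2(P)=0$, and $d<2(a+b+l_1+l_2-1)\le4bl_2$. We check that $Kl_1\le2$, so that Proposition 3.5(2) applies with $f=y_1$.

- If $|I|=2$, take $k=l_3$. Then $Kl_1=d/(\lambda l_2)\le2$.
- If $I$ has weights $a<b<c$, then $(y_1=y_2=0)_X$ is a curve in $\mathbb P(a,b,c)$, quasismooth at $P$. By minimality of $I$, the equation of its component through $P$ has degree at least $2b$. So we may take $k=\max\{l_2,ac/(2r)\}$. Since $l_2\le c$, we get $Kl_1=\max\{rd/(abc),\,d/(2bl_2)\}\le2$.

In the remaining cases $I\cap J=\emptyset$. Take $x\in J$ of largest degree. Let $z_p,z_q$ be the two coordinates other than $x$ and those in $\zeta$, with degrees $p\le q$.

If $|I|=2$, then $\zeta^2$ divides $F|_{x=z_p=z_q=0}$. If also $d<2\lambda$, this restriction is zero and Proposition 3.6 applies. So we assume that $d\ge2\lambda$ when $|I|=2$.

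**Case (ii): $a_x\ge2$ and $z_p(P)=0$.** The curve $(z_p=\zeta=0)_X$ is quasismooth at $P$. Its component through $P$ dominates $(\zeta=0)\subset\mathbb P(a,b,q)$, so it has degree at least $\lambda/(abq)$. Thus we may take $k=\max\{p,\lambda,abq/(r\lambda)\}$.

Let $l$ be the median of $p,q,\lambda$. Then $K\min\{p,\lambda\}\le d/(a_xl)$. By Proposition 3.5(2), it suffices to show $d\le2a_xl$.

- If $\lambda\le q$, then $d/2<d-q\le\lambda+p+a_x-2\le a_xl$.
- If $q<\lambda$ and $|I|=2$, then $d/2\le d-\lambda\le p+q+a_x-2\le a_xl$.
- If $q<\lambda$ and $|I|=3$, then $l=q>b$ and $d\le4q+a_x-4\le2a_xl$.

**Case (iii): $a_x\ge2$ and $z_p(P)\ne0$.** Here $(l_1,l_2,l_3)=(b,p,q)$ and $d/2<3p+a_x-4$. If $a_x\ge3$, Proposition 3.5(3) applies. If $a_x=2$, then $d\le2l_1l_2$ and $d\le2L$. So Proposition 3.5(1) applies, by (3.1) and Lemma 3.4.

**Case (iv): $a_x=1$.** After a linear change of the coordinates of degree 1, we have $\operatorname{mult}\varphi\ge2$. We verify Proposition 3.5(4).

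If $q<b$, then $|I|=2$ and $a+b\le d/2-1$. Hence $2a<L<d\le2(p+q-1)\le2l_1l_2$.

If $q\ge b$, then $2a<L$ and $l_1l_2=bp$. Also $q\le a+b+p-1$, since $q<d/2$. For $p\ge2$ this gives $L\le3b+2p-2\le2bp$.

For $p=1$ it gives $d<4b\le2\lambda$, so $z_q\in I$ and $b<q<a+b$. Then $2q+1<d<3q$. By Lemma 2.1(3), $d-2q$ is $a$ or $b$, which forces $q=b+1$. So $L=2b+2$, and (3.4) follows from $a\le b-1$.

### 4.2. Coordinate points with $a_x\ge2$

From now on $P=P_w$, so $r=a$. Take $x\in J$ of largest degree. Then
$$d=ea+a_x,\qquad L=(e-1)a+1,\qquad e\ge2.$$
All terms in the local expansion of $x$ in the $y_i$ have weight congruent to $a_x$ modulo $a$. Subtract from $x$ those of weight at most $a_x$, homogenized with $w$. By the choice of $x$ no linear term remains, so
$$\mu\ge a+a_x,\qquad\operatorname{mult}\varphi\ge2.$$
Put $\Gamma=(x=y_1=y_2=0)$. If $\Gamma\subset X$, then Proposition 3.6 applies with $\lambda=l_3$. If $\Gamma\not\subset X$, we may take
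$$k=\max\{l_2,\ a_x/\operatorname{mult}\varphi\}.\tag{4.1}$$

Suppose $a_x\ge2$, so that $d\le a_xL$. We show that $\theta_P\le2$. First note that
$$d\le2l_1\mu\quad\text{or}\quad d<4l_3.\tag{4.2}$$
Indeed, if $d>2l_1(a+a_x)$, then $L-1>d\,(1-1/(2l_1))$. This gives $2l_3>d/2$ when $l_1=1$, and $3l_3>3d/4$ when $l_1\ge2$.

If $d>2a_xl_3$, then $L>2l_3$. So $L<2(l_1+l_2)\le4l_1l_2$, and $K<4$ in (3.1). Also $d\le2l_1\mu$ by (4.2). By Lemma 3.4, Proposition 3.5(1) applies.

If $d\le2a_xl_3$ and $\Gamma\subset X$, use Proposition 3.6.

If $d\le2a_xl_3$ and $\Gamma\not\subset X$, then (4.1) gives
$$Kl_1=\max\Big\{\frac d{a_xl_3},\ \frac d{l_2l_3\operatorname{mult}\varphi}\Big\}.$$
This is at most 2 by (4.2), because $l_3\operatorname{mult}\varphi\ge\max\{\mu,2l_3\}$. So Proposition 3.5(2) applies.

### 4.3. Coordinate points with $a_x=1$ and $e\ge3$

When $a_x=1$ we have $d=L+a$. Put $m=\min v(y_i)/l_i$. The next lemma also holds for $e=2$.

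**Lemma 4.2.** *If $a_x=1$ and $\mu\ge L$, then $v(x)\le A+am$.*

*Proof.* We have $F|_{x=0}=wf+g$, where $f,g\in\mathbb C[y]$ have degrees $L$ and $L+a$. By Lemma 2.1(1), the differentials $df$ and $dg$ have no common zero in $\mathbb A^3\setminus\{0\}$.

Consider the divisor $f+sg=0$ in $\mathbb A^1_s\times(\mathbb A^3\setminus\{0\})$. At each of its points with $s=0$, it is smooth or its equation has quadratic part of rank at least 2. So the pair is log canonical there.

Substitute $y_i=\xi^{l_i}\tilde y_i$ and $s=\xi^a$. Then $\varphi=\xi^L(f+sg)(\tilde y)$. The valuation $v$ lifts with $v(\xi)=m$, and the lift has log discrepancy $A-Lm+am$ in the coordinates $(s,\tilde y)$. Hence $v(x)-Lm\le A-Lm+am$. ∎

Now assume $e\ge3$, so that $2a<L$.

**Case (i): $X$ is a quartic.** Here $k=1$ and $K=4$. If $\operatorname{mult}\varphi=2$, Proposition 3.5(1) applies. Otherwise $T(v)\le\max\{2\alpha_3,A+m\}$ by Lemmas 3.4 and 4.2, where $m=\alpha_1\le A/3$. Since
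$$4\alpha_2\alpha_3\le(A-m)^2\le(A+m)(A-2m),$$
both choices of $T$ in (3.3) give $4S\le2A$.

In the other cases $X$ is not a quartic, and so $l_3\ge2$.

**Case (ii): $d\ge3l_3$.** Then $2l_3<L$. If $l_1\ge2$, we get $L<2(l_1+l_2)\le2l_1l_2$.

If $l_1=1$, then $l_2=l_3\ge2$. Here $e=3$ would give $a=l_2$ and $d=3l_2+1$, contradicting Lemma 2.1(2). So $a/L<1/3$ and $L/(4l_2)\le5/8$.

In both situations Proposition 3.5(4) applies.

**Case (iii): $d<3l_3$ and $y_3^2\in\varphi$.** Then $\operatorname{mult}\varphi=2$, and (4.1) gives $K=d/(l_1l_3)<3$. By (3.2), Proposition 3.5(1) applies.

**Case (iv): $d<3l_3$ and $y_3^2\notin\varphi$.** Then $\Gamma\subset X$. If $d=2l_3+1$, then $l_3=a_4$, and Proposition 3.6 gives $\theta_P\le2+1/(da_4)$.

Otherwise, by Lemma 2.1(3), we can write $t=y_3$ and $\{y,z\}=\{y_1,y_2\}$ so that $zt^2\in F$ and $l':=\deg z\ge2$. Put $l''=\deg y$ and $s=l'+2l''$. Then
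$$l_3=a+l'',\qquad L=a+s,\qquad(e-2)a=s-1,$$
and (3.4) reads $L^2\le4l'l''s$.

If $e\ge4$, then $L\le(3s-1)/2$ and this inequality holds. For $l''\ge2$ use $s\le\frac32l'l''$. For $l''=1$ use $(3l'+5)^2\le16l'(l'+2)$.

If $e=3$, then $L=2s-1$, and the inequality holds when $(l'-2)(l''-1)\ge2$. The pair $(l',l'')=(3,2)$ gives $X_{19}\subset\mathbb P(1,2,3,6,8)$, which Lemma 2.1(2) excludes. The next lemma treats what remains.

**Lemma 4.3.** *If $e=3$, and $l'=2$ or $l''=1$, then $\theta_P\le2$.*

*Proof.* The monomials of $\varphi$ have weight $a+1$, $2a+1$ or $3a+1$, so $zt\notin\varphi$. Change $z$ so that it is the coefficient of $t^2$ in $\varphi$, and complete the square on $y=0$. We get
$$\varphi|_{y=0}=z\,(t^2+h(z)),\qquad h(0)=0.$$

*Step 1: $h\ne0$.* Let $j=\operatorname{ord}h\le l_3$. Take $u$ as in Lemma 2.3 for $Z=(y=0)\subset U$. Let $S(u)$ be its asymptotic mean on the spaces $O_n|_Z$. By (2.2), it suffices to prove $3S(u)\le2A(u)$. Put
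$$p=u(z),\qquad q=A(u)-p,\qquad\eta=\frac1{l_3}-\frac2d=\frac{l'}{dl_3}.$$

The monomials in $x,z,t$ not divisible by $zt^2$ give bases of the $O_n|_Z$. Order local monomials by degree in $z$ and then in $t$. Since $x$ has initial monomial $zt^2$, these basis elements have distinct initial monomials. By (2.3) and Lemma 2.2,
$$3S(u)\le\Big(\frac1{l'}+1-\frac1d\Big)p+(2+\eta)q\le\tfrac32p+(2+\eta)q.$$
So we may assume $p<2\eta q$.

For a second bound, factor $\varphi|_{y=0}=\prod\varphi_i$ into irreducible polynomials. Each curve $C_i=(\varphi_i=0)$ passes through $P$. Put $d_i=\deg\varphi_i/(l'l_3)$. Filter first by powers of $x$, and then filter $\mathbb C[z,t]/(\prod\varphi_i)$ by the partial products.

A function $\varphi_1\cdots\varphi_{i-1}g$ has value at most $\alpha_3(g\cdot C_i)_P+O(1)$, where $\alpha_3$ belongs to $u$. So, in the $i$-th quotient in degree at most $n$, the subspace of value at least $\beta$ has dimension at most $(nd_i-\beta/\alpha_3+O(1))_+$. Integrating gives
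$$3S(u)\le u(x)+c_0\alpha_3,\qquad c_0=\sum d_i^2\Big/\sum d_i.$$
The factor $z$ has $d_i=1/l_3$, the other factors have $d_i\le2/l'\le1$, and $\sum d_i=d/(l'l_3)$. Hence $c_0\le1-\eta(l_3-1)$.

After adjoining $\sqrt z$, each factor $t\pm\sqrt{-h}$ forms a coordinate system with $\sqrt z$, so it has value at most $q$. The smaller of the two values is $\min\{u(t),jp/2\}$. Therefore
$$u(x)\le p+q+\min\{u(t),jp/2\},\qquad\alpha_3\le p+q-\min\{p,u(t)\}.$$
If $u(t)\le p$, these give $3S(u)\le2(p+q)$. If $u(t)>p$, they give
$$3S(u)\le(1+l_3/2)\,p+\big(2-\eta(l_3-1)\big)q\le2(p+q),$$
where the last inequality uses $p<2\eta q$.

*Step 2: $h=0$.* By Lemma 2.1(3), $z^jx\in F$ or $z^jy\in F$ for some $j$.

If $l'=2$, then $d$ is even, so $z^jy\in F$ and $l''$ is even. Replacing $y$ by $y+cz^{l''/2}$ for general $c$ makes $h$ nonzero, and Step 1 applies.

If $l''=1$, then $l'$ divides $d-1=3l'+3$. So $(a;l_1,l_2,l_3)=(4;1,3,5)$ and $d=13$. The surface $(x=0)_X$ is generically quasismooth along $y=t=0$, which forces $yz^4\in\varphi$. For the weights $(2N+1,1,N+2)$ with $N\gg0$, the initial form of $\varphi$ is $\varphi_0=zt^2+cyz^4$ with $c\neq0$. This binomial is Newton nondegenerate, so every $v'$ satisfies
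$$v'(\varphi_0)\le\min\{v'(zt^2),v'(yz^4)\}+A^0(v')\le\tfrac16v'(y)+\tfrac32v'(z)+\tfrac53v'(t)+A^0(v').$$
Proposition 3.7 gives $\theta_P\le2$. ∎

### 4.4. Coordinate points with $a_x=1$ and $e=2$

Here $a=a_4$, $L=a+1$ and $d=2L-1$. So parts (1) and (2) of Theorem 4.1 are already proved, and only part (3) remains. Put $B=A-Lm\ge0$. Lemma 4.2 says
$$v(x)\le dm+B.\tag{4.3}$$
The bound $\theta_P\le2+1/L=2+2/(d+1)$ follows whenever every $v$ satisfies
$$4S\le(d+2)m+2B=2A+m.\tag{4.4}$$

**Case (i): $P$ is degenerate.** Apply Proposition 3.7 with $\varphi_0=\varphi$. Since $\sum v(y_i)/l_i+A^0(v)\le3m+B$, inequality (4.3) bounds the numerator there by $(d+2)m+2B$. Together with the lower bound, this gives $\theta_P=2+1/L$.

Now let $P$ be nondegenerate, so that $\mu=L$. By Lemma 3.4, either $T(v)\le2\alpha_3$ or $T(v)=v(x)>2\alpha_3$.

For $\{i,j,k\}=\{1,2,3\}$, put $m_k=v(y_k)/l_k$ and $B_k=B-l_k(m_k-m)$. Apply Lemma 2.3 to $(y_k=0)$. The resulting $u$ satisfies $u(y_i)\ge l_im$ and $u(y_j)\ge l_jm$, and $u(\mathfrak m)$ is one of these two values. Hence $1/\operatorname{vol}(u)\le(l_im+B')(l_jm+B'')$ for some $B',B''\ge0$ with $B'+B''=B_k$. Therefore
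$$\frac V{m_k\operatorname{vol}(v)}\le Q_k:=dm^2+dmB_k+\frac d{4l_il_j}B_k^2.\tag{4.5}$$

**Case (ii): $d\le4l_1l_2$, or $\Gamma\not\subset X$ and $d\le4l_1l_3$.** By (3.1) or (4.1) we have $K\le4$. So $T(v)\le2\alpha_3$ implies $4S\le2A$.

Suppose $T(v)=v(x)>2\alpha_3$. In Proposition 3.2 use powers of $y_1,y_2,y_3$ in the first situation, and powers of $x,y_1,y_2$ in the second. Since $v(x)>v(y_1)$, we get $\varepsilon=m_k$ for an index $k$ with $d\le4l_il_j$. Then $Q_k\le(dm+B)(m+B_k)$, and so
$$4S\le m_k+(dm+B)+(m+B_k)\le(d+2)m+2B.$$
This is (4.4).

**Lemma 4.4.** *Outside Case (ii), either $d=5$, or $\Gamma\subset X$ and $(l_1,l_2,l_3)=(1,b,b+1)$ with $b\le3$.*

*Proof.* If $d>4l_1l_3$, then $l_1=1$ and $l_2=l_3=a/2$. So $d=5$ by Lemma 2.1(2).

Suppose $\Gamma\subset X$ and $d>4l_1l_2$. Then $y_3^{e'}x_j\in F$ for some $x_j\in\{x,y_1,y_2\}$, and
$$(e'-2)\,l_3=2(l_1+l_2)-1-\deg x_j>0.$$
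Hence $d\le6(l_1+l_2)-5$. If $l_1\ge2$, this leaves $(l_1,l_2)=(2,2)$, or $(l_1,l_2,l_3,a)=(2,3,8,12)$. Both have three even weights, although $d$ is odd. So $l_1=1$.

Now $l_2$ and $l_3$ are coprime by Lemma 2.1(2), and $l_3$ divides $2l_2$ or $l_2+1$. Thus $d=5$, or $l_3=l_2+1$ and $d=4l_2+3$. In the latter case Lemma 2.1(3), applied to $y_2$, shows that $l_2$ divides 2 or 3. ∎

**Case (iii): $d=5$.** Here $k=1$, $K=5$ and $m=\alpha_1$. If $T(v)\le2\alpha_3$, then (3.3) with $T=\frac94\alpha_3$ gives $4S\le\frac94A$.

Otherwise $T(v)\le\min\{3\alpha_3,5m+B\}$. Using these two values of $T$ in (3.3), we get
$$4S\le\tfrac{17}3m+3B,\qquad4S\le7m+\tfrac94B.$$
Averaging with weights $1/10$ and $9/10$ gives $4S\le\frac{93}{40}A$. So $\theta_P\le93/40<7/3$.

**Case (iv): $\Gamma\subset X$ and $(l_1,l_2,l_3)=(1,b,c)$ with $c=b+1\le4$.** These are the exceptional cases of Theorem 1.4(3). We have $d=4c-1$ and $\operatorname{mult}\varphi\ge3$. We first prove a version of Proposition 3.2 for surfaces containing $\Gamma$.

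**Lemma 4.5.** *Put $\nu=\min\{v(y_1),v(y_2)\}$. There are $\beta_2,\beta_3>0$ with $\beta_2+\beta_3\le A-\nu$ and $v(g)\le\beta_3\operatorname{mult}g$ for all $g$, such that*
$$4S\le\nu+T+\frac{\beta_3^2+\frac{15}4\beta_2\beta_3}{T}\qquad\text{for all }T\ge T(v).$$

*Proof.* Blow up the orbifold $X$ along $\Gamma$, with exceptional divisor $D$. For $j$ divisible by $ac$, the forms of degree $bj$ in $(x,y_1,y_2)^j$ define a base point free system of class $j(bH-D)$. Its image has dimension at least 2. So a very general member $Z$ is integral, and $v(Z)=j\nu$.

On the chart $U$, the proper transform of $Z$ meets the fiber over $P$ transversally in $j$ points. Thus $Z$ has $j$ smooth branches at $P$. Each contains $\Gamma$ and has very general tangent plane in the pencil of planes containing $\Gamma$.

Apply Lemma 2.3 to each branch. Among the resulting pairs $(\alpha_2,\alpha_3)$, let $(\beta_2,\beta_3)$ maximize $Q=\beta_3^2+(d/c)\beta_2\beta_3$.

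Let $M\in\mathfrak M$ have degree $s$ and multiplicity $\gamma$ along $\Gamma$. We have $\deg\Gamma=1/(ac)$ and $\deg N_\Gamma=(b+2-d)/(ac)$. Hence
$$a\,(sH-\gamma D)^2(bH-D)=\frac{ds^2-2s\gamma-(d-2)\gamma^2}c.$$
The proper transforms of $Z$ and two general members of $M$ meet properly, so this number is nonnegative. It follows that $\gamma\le s$, and that the number is at most $(d/c)(s^2-\gamma^2)$.

By (2.4), a branch with invariants $(\alpha_2,\alpha_3)$ has local intersection number at least $(v(M)-\gamma\alpha_3)_+^2/(\alpha_2\alpha_3)$ over $P$. By Cauchy–Schwarz,
$$\gamma^2+\frac{(v(M)-\gamma\alpha_3)_+^2}{(d/c)\,\alpha_2\alpha_3}\ge\frac{v(M)^2}{Q}.$$
Since $a\deg Z\cdot H^3=jd/c$, the hypothesis of Lemma 3.1 holds. Finally $v(Z)/\deg Z\le\nu$ and $d/c\le15/4$. ∎

Next we bound $T(v)$. On a general plane $y_2=\xi y_1$ in $\mathbb A^3$, we have $\varphi=y_1\varphi'$. The polynomial $\varphi'$ has multiplicity at least 2, and degree at most $d-1$ for the weights $(1,c)$. It is not divisible by $y_1$, by Lemma 2.1(1).

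So a given prime $G\ne x$ contains no component of $(\varphi'=0)$ for general $\xi$. Bézout gives $\operatorname{mult}G/\deg G\le(d-1)/(2c)\le7/4$. Thus
$$T(v)\le\max\{\tfrac74\beta_3,\ A+am\}.$$
There are three possibilities.

- If $T(v)\le\frac74\beta_3$, Lemma 4.5 gives $4S\le\nu+\frac{65}{28}\beta_3+\frac{15}7\beta_2\le\frac{65}{28}A$.

- If $T(v)\le A+am$ and $am\le A/3$, take $T=\frac43A$ in Lemma 4.5. We have $\beta_3^2+\frac{15}4\beta_2\beta_3\le\frac{225}{176}(A-\nu)^2$ and $\nu\le A/2$. So
$$4S\le\nu+\tfrac43A+\tfrac{675}{704}\,\frac{(A-\nu)^2}A\le\Big(\tfrac43+\tfrac{675}{704}\Big)A<\tfrac{65}{28}A.$$

- If $T(v)\le A+am$ and $am>A/3$, then $B<(d-2)m$. For $(b,d)=(1,7),(2,11),(3,15)$, this implies
$$dm^2+dmB+\frac d{4b}B^2\le(dm+B)\big(m+\tfrac54B\big).$$
Proposition 3.2 with $\varepsilon=m$, together with (4.5), gives $4S\le(d+2)m+\frac94B\le\frac94A$.

Hence $\theta_P\le65/28<7/3$. This proves Theorem 4.1, and with it Theorems 1.3 and 1.4. ∎
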